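\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\numberwithin{equation}{section}
\begin{document}

\title[Range of the Morse index formula]{The range of validity of the Morse index formula for radial solutions of Lane-Emden problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a radial solution with $m\ge2$ nodal regions of
\[
-\Delta u=|u|^{p-1}u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,
\]
where $B\subset\R^N$ is the unit ball, $N\geq3$ and $1<p<p_S=\frac{N+2}{N-2}$. De Marchis, Ianni and Pacella showed that its Morse index is $m+N(m-1)$ for $p$ in some left neighbourhood of $p_S$. We prove that this formula holds if $p_S-p\le 1/(mN^{3/2})$ and fails if $p_S-p>C/(mN^{3/2})$, with $C$ an absolute constant. For all but finitely many pairs $(N,m)$ it holds if and only if $p$ is at least a threshold $p_{N,m}$, and we compute the limit of $m(p_S-p_{N,m})$ as $m\to\infty$. We also give an asymptotic formula for the Morse index as $m\to\infty$ which is uniform on the whole range $1<p<p_S$.
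\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Lane-Emden problem
\begin{equation}\label{problem}
\begin{cases}-\Delta u=|u|^{p-1}u&\text{in }B,\\ u=0&\text{on }\partial B,\end{cases}
\end{equation}
in the unit ball $B\subset\R^N$, $N\ge3$, for $1<p<p_S=\frac{N+2}{N-2}$. For every $m\geq1$ it has exactly one radial solution $u_{m,p}$ with $m$ nodal regions and $u_{m,p}(0)>0$ (see \cite{NN,DIP}). The \emph{Morse index} $\mathsf m(u_{m,p})$ counts, with multiplicity, the negative Dirichlet eigenvalues of
\[L=-\Delta-p|u_{m,p}|^{p-1}.\]
The solution is \emph{nondegenerate} if $0$ is not an eigenvalue.

Building on \cite{AP,HRS}, De Marchis, Ianni and Pacella \cite{DIP} proved that the index is never smaller than $m+N(m-1)$, and that
\begin{equation}\label{formula}
\mathsf m(u_{m,p})=m+N(m-1)
\end{equation}
when $p$ is close enough to $p_S$. Amadori and Gladiali \cite{AG} extended this computation to the H\'enon equation and proved nondegeneracy near $p_S$. Amadori \cite{A1} studied the index for $p$ near $1$, where \eqref{formula} fails if $m\ge2$, and deduced nonradial bifurcation in \cite{A2}. For the planar case see \cite{DIP2,ADI}. These computations pass to the limit in $p$ with $N$ and $m$ fixed, so they do not describe the set
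\[\cI_{N,m}:=\{p\in(1,p_S):\ \eqref{formula}\text{ holds}\}.\]
Our first result gives its size, with the optimal dependence on both parameters.

\begin{theorem}\label{thm1}
There is an absolute constant $C_0$ such that, for all $N\ge3$ and $m\ge2$,
\[
\Big[p_S-\frac1{mN^{3/2}},\,p_S\Big)\subset\cI_{N,m}\subset\Big[p_S-\frac{C_0}{mN^{3/2}},\,p_S\Big).
\]
Moreover $u_{m,p}$ is nondegenerate for $p$ in the first interval.
\end{theorem}

The finer statements require some notation. For $1<p\le p_S$ set
\begin{equation}\label{param}
\nu=\frac{N-2}2,\qquad b=\frac{p-1}2,\qquad q=\frac{p+1}2,\qquad\gamma=\nu(p_S-p)=2-2b\nu .
\end{equation}
For $h>0$ let $w_h$ be the periodic, sign-changing solution of
\[\ddot w=\nu^2w-|w|^{p-1}w,\qquad w(0)=\big(q(\nu^2+h)\big)^{1/(p-1)},\quad\dot w(0)=0,\]
and let $Y_h=|w_h|^{p-1}$. We denote by $\cN_k(h)$ the mean number of zeros, per period of $Y_h$, of the nontrivial solutions of the Hill equation
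\begin{equation}\label{hill}
\ddot\phi=\big((\nu+k)^2-pY_h\big)\phi .
\end{equation}
We also set
\begin{gather*}
\Gamma(h)=\int_0^h\Big(b+\frac a{\nu^2+a}\Big)da,\qquad \Phi(h)=\int_0^h\frac{\Gamma'(a)}{\Lambda(a)}\,da,\\
\text{where}\quad\Lambda(h)=2\int_0^1\sqrt{h(s^{-1}-1)+(\nu^2+h)(1-s^b)}\,ds .
\end{gather*}
All these objects depend on $N$ and $p$; we write $\Phi_p$ when needed. Our main result is the following.

\begin{theorem}\label{thm2}
There is an absolute constant $C_1$ with the following property. If $N\geq3$, $m\geq2$ and $m\sqrt N\ge C_1$, then there is $p_{N,m}\in(1,p_S)$ such that
\[\mathsf m(u_{m,p})=m+N(m-1)\quad\Longleftrightarrow\quad p_{N,m}\le p<p_S .\]
The solution is nondegenerate for $p>p_{N,m}$, while at $p=p_{N,m}$ the kernel of $L$ has dimension $(N-1)(N+2)/2$. For each $N\geq3$ the thresholds increase strictly with $m$ and
\begin{equation}\label{limit}
\lim_{m\to\infty}m\,(p_S-p_{N,m})=\frac{2}{N-2}\,\Phi_{p_S}(h^*),
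\end{equation}
where $h^*$ is the unique $h>0$ for which \eqref{hill}, with $p=p_S$ and $k=2$, has a positive periodic solution.
\end{theorem}

For example, if $N=4$ then $h^*=3/2$, and the periodic solution is $w_{h^*}^2+5/3$.

The third result says what replaces \eqref{formula} below the threshold. Let $d_k$ be the dimension of the space of spherical harmonics of degree $k$.

\begin{theorem}\label{thm3}
Let $N\ge3$. As $m\to\infty$, uniformly in $p\in(1,p_S)$,
\begin{equation}\label{weyl}
\mathsf m(u_{m,p})=(1+o(1))\Big[m+N(m-1)+\sum_{k\ge2}d_k\int_0^m\cN_k\big(\Phi^{-1}(\gamma z)\big)\,dz\Big].
\end{equation}
The bracket lies between two positive multiples, depending only on $N$, of $m(1+m\gamma)^{N-1}$.
\end{theorem}

We comment briefly on these statements. The paper \cite{DIP} contrasts the linear growth in $m$ of \eqref{formula} with the growth $m^N$ of the index of radial eigenfunctions of the Laplacian. Formula \eqref{weyl} covers both behaviours and the transition between them, which is governed by $m(p_S-p)$.

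Theorem \ref{thm2} is a statement on the whole interval $(1,p_S)$: once \eqref{formula} is lost as $p$ decreases, it is never recovered. Its hypothesis leaves out only finitely many pairs $(N,m)$, and none in high dimensions. We expect a single threshold for those pairs too, but we do not prove this; Remark \ref{rem} gives a partial result. We have not computed $C_0$ and $C_1$.

Our method involves no blow-up analysis. As in \cite{DIP,AG0} we separate variables, which reduces \eqref{formula} to the positivity of one solution of a linear ordinary differential equation. In Emden-Fowler variables the radial solution moves through the periodic orbits $w_h$, and the Pohozaev identity gives an exact equation for the level $h$. This is in the spirit of the classical averaging method.

The main point is to show that the relevant eigenvalue can cross zero in one direction only. To compare different exponents we use as independent variable one of the homology invariants $-ru'/u$ and $-r|u|^{p-1}u/u'$ of the theory of polytropes \cite{Ch}. With the second, the derivative in $p$ has a sign up to the last critical point of $u$. The first takes care of the remaining interval.

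Section \ref{s2} contains the reduction to one variable. Sections \ref{s3} and \ref{s4} study the level $h$ and the dependence of the solution on $p$. Theorem \ref{thm1} is proved in Section \ref{s5}, the crossing property in Section \ref{s6}, and Theorems \ref{thm2} and \ref{thm3} in Sections \ref{s7} and \ref{s8}.

\tableofcontents

\section{Reduction to a one-dimensional problem}\label{s2}

We will often use that $0<b\le2$, $b\nu\le1$, $\gamma<2$ and $N/6\le\nu\le N/2$. The condition $\gamma\le1$ means $p\ge\frac N{N-2}$ and implies $b\nu\ge\frac12$. Up to the end of Section \ref{s6}, $c$ and $C$ denote positive \emph{absolute} constants, and $f\asymp g$ means $cg\le f\le Cg$.

Let $U$ solve
\[U''+\frac{N-1}rU'+|U|^{p-1}U=0,\qquad U(0)=1,\quad U'(0)=0,\]
and let $\rho_1<\rho_2<\dots$ be its zeros. They are simple, and $u_{m,p}(y)=\rho_m^{1/b}U(\rho_m|y|)$. We put $t=\log r$, $t_j=\log\rho_j$, $t_0=-\infty$, and call $(t_{j-1},t_j)$ the $j$-th \emph{zone}. Dots denote derivatives in $t$. The functions
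\[w=r^\nu U,\qquad Y=r^2|U|^{p-1},\qquad x=-\frac{\dot w}w,\qquad X=x+\nu=-\frac{rU'}U\]
satisfy $Y=e^{\gamma t}|w|^{p-1}$, $\ddot w=(\nu^2-Y)w$ and, in each zone,
\begin{equation}\label{system}
\dot x=H:=x^2-\nu^2+Y,\qquad\dot Y=(2-2bX)Y=(\gamma-2bx)Y .
\end{equation}
Set
\[P=x^2-\nu^2+\frac Yq,\qquad K=w^2Y=r^N|U|^{p+1},\qquad M(t)=\int_{-\infty}^tK .\]
Differentiating $w^2P=\dot w^2-\nu^2w^2+K/q$ gives the Pohozaev identity
\begin{equation}\label{poho}
w^2P=\frac\gamma qM .
\end{equation}
Hence $P>0$ and $H=P+\frac bqY>0$. So $x$ increases from $-\nu$ to $+\infty$ in the first zone, and from $-\infty$ to $+\infty$ in each of the others. In the $j$-th zone we denote by $\bar t_j$ the point where $x=0$ and, for $j\ge2$, by $\sigma_j<\bar t_j$ the point where $X=0$. We set $\sigma_1=-\infty$.

For $k\ge0$ let $\phi_k=r^{\nu+k}\chi_k$, where
\[\chi_k''+\frac{N+2k-1}r\chi_k'+p|U|^{p-1}\chi_k=0,\qquad\chi_k(0)=1,\quad\chi_k'(0)=0 .\]
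Then $\ddot\phi_k=((\nu+k)^2-pY)\phi_k$. Let $n_k$ be the number of zeros of $\phi_k$ in $(-\infty,t_m)$.

\begin{proposition}\label{count}
We have
\begin{gather*}
\mathsf m(u_{m,p})=m+N(m-1)+\sum_{k\ge2}d_kn_k,\\
\dim\ker L=\sum_{k\geq2,\ \phi_k(t_m)=0}d_k .
\end{gather*}
Moreover $p\in\cI_{N,m}$ if and only if $\phi_2>0$ in $(-\infty,t_m)$, and in that case $\phi_k>0$ in $(-\infty,t_m]$ for all $k\ge3$.
\end{proposition}

\begin{proof}
On radial multiples of a homogeneous harmonic polynomial of degree $k$, the operator $L$ acts as a radial Schr\"odinger operator in dimension $N+2k$. By Sturm's oscillation theorem it has $n_k$ negative eigenvalues there, and $0$ is an eigenvalue exactly when $\phi_k(t_m)=0$.

By scaling and translation invariance, $\phi_0$ and $\phi_1$ are multiples of $w(1-bX)$ and $r^\nu U'$. Neither vanishes at any $t_j$, and the monotonicity of $X$ gives $n_0=m$ and $n_1=m-1$. The last assertion follows from Sturm's comparison theorem.
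\end{proof}

\section{The level of the radial solution}\label{s3}

For $h>0$ and $x\in\R$ let $s=s(x,h)\in(0,1]$ be the unique positive root of
\begin{equation}\label{defs}
x^2=h(s^{-1}-1)+(\nu^2+h)(1-s^b),
\end{equation}
and define
\[\cY(x,h)=q(\nu^2+h)s^b,\qquad\cH(x,h)=x^2-\nu^2+\cY=\frac hs+b(\nu^2+h)s^b .\]
For $s\le1$ the right side of \eqref{defs} decreases in $s$ and is nondecreasing in $h$. So $s$, $\cY$ and $\cH$ are nondecreasing in $h$. With $s(x,0):=(1-x^2/\nu^2)_+^{1/b}$ we have
\[\Lambda(h)=\int_\R s(x,h)\,dx\qquad\text{for all }h\ge0 .\]
From now on
\[\mu=\nu+2,\qquad A=\mu^2-p\nu^2=2N-2b\nu^2\in[N,2N].\]

\begin{lemma}\label{elementary}
Let $1<p\le p_S$. Then
\begin{gather}
\max\{\pi\sqrt h,\,c\nu\sqrt b\}\le\Lambda(h)\le\tfrac{4\sqrt2}3\sqrt{3h+b(\nu^2+h)},\label{Lam}\\
p\cY-\mu^2\ge h(1+x^2/h)^{-2}-CN\big(1+\log(1+x^2/h)\big).\label{Ylow}
\end{gather}
If $h\ge\delta N$ with $\delta>0$, then, with constants depending only on $\delta$,
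\begin{equation}\label{Hsize}
h/s\asymp\cH\asymp h+x^2 .
\end{equation}
\end{lemma}

\begin{proof}
We use $\frac b2(1-s)\le1-s^b\le b\log\frac1s\le b(s^{-1}-1)$. The lower bound in \eqref{Lam} follows by dropping either term under the root. For the upper bound, Cauchy-Schwarz gives
\[\frac{\Lambda^2}4\le\int_0^1\frac{ds}{\sqrt s}\int_0^1\sqrt s\Big(h(s^{-1}-1)+b(\nu^2+h)\log\frac1s\Big)ds=\frac83h+\frac89b(\nu^2+h).\]
By \eqref{defs} and $b(\nu^2+h)\le\nu+2h$,
\[h+\frac{h}{3h+\nu}\,x^2\le\frac hs\le h+x^2,\qquad0\le\cH-\frac hs\le\nu+2h,\]
which proves \eqref{Hsize}. Finally $p\cY-\mu^2=p(\cY-\nu^2)-A$ and
\[\cY-\nu^2\ge hs^b-\nu^2(1-s^b)\ge hs^2-\nu\log(1/s).\]
Since $1/s\le1+x^2/h$, this gives \eqref{Ylow}.
\end{proof}

We define the \emph{level} $h(t)>0$ of the radial solution by
\begin{equation}\label{level}
q(\nu^2+h)h^b=e^{\gamma t}(\gamma M/q)^b .
\end{equation}
It is an increasing $C^1$ function which tends to $0$ at $-\infty$. We write $h_j=h(t_j)$ and $h_0=0$.

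\begin{proposition}\label{growth}
In each zone $P=h/s(x,h)$, $Y=\cY(x,h)$, $H=\cH(x,h)$, and
\begin{equation}\label{exact}
\frac d{dt}\Gamma(h)=\gamma\,s(x,h)\,\dot x .
\end{equation}
Consequently, for all $j\ge1$,
\begin{gather}
\gamma\Lambda(h_{j-1})\le\Gamma(h_j)-\Gamma(h_{j-1})\le\gamma\Lambda(h_j),\label{step}\\
\Gamma(h(t))\le j\gamma\Lambda(h(t))\quad\text{for }t\le t_j,\label{up}\\
\Gamma(h(\bar t_j))\ge(j-\tfrac12)\gamma\Lambda(0).\label{low}
\end{gather}
\end{proposition}

\begin{proof}
By \eqref{poho} the right side of \eqref{level} equals $YP^b$. Thus $s=h/P$ satisfies $Y=q(\nu^2+h)s^b$, and the definition of $P$ becomes \eqref{defs}. The logarithmic derivative of \eqref{level} is
\[\frac{\Gamma'(h)}h\,\dot h=\gamma+\frac{bK}M=\gamma\Big(1+\frac{bY}{qP}\Big)=\frac{\gamma H}P,\]
which is \eqref{exact}. The inequalities follow by integration, because $s$ is nondecreasing in $h$ and $s(\cdot,0)$ is even and supported in $[-\nu,\nu]$.
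\end{proof}

\begin{remark}\label{frozen}
Along $w_h$ the quantity $Y_hP^b$, formed with $x=-\dot w_h/w_h$, is constant by conservation of energy. So between consecutive zeros of $w_h$ we have $\dot x=\cH(x,h)$ and $Y_h=\cY(x,h)$, now with $h$ constant.
\end{remark}

\section{Dependence on the exponent}\label{s4}

We write $\partial$ for the derivative in $p$ at fixed $t$. If $\dot\theta\ne0$, then
\[\partial f|_\theta:=\partial f-\dot f\,\partial\theta/\dot\theta\]
is the derivative of $f$ in $p$ when $\theta$ is used as independent variable. The nonlinearity is $C^1$ in $(U,p)$, so $v=\partial w$ exists and is $C^1$ in $t$. In each zone put
\[\xi=\partial x=\frac{\dot wv-w\dot v}{w^2},\qquad\omega=\partial\log Y=\log|U|+\frac{2bv}w,\]
\[\eta=-\partial\log Y|_x=(2-2bX)\frac\xi H-\omega .\]

\begin{lemma}\label{etalemma}
In every zone we have $NM>K$ and
\begin{gather}
\frac d{dt}(w^2H\eta)=w^2HX,\label{etadot}\\
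w^2H\eta\ge\frac1{2q^2}\Big(\gamma M\log\frac{NM}K+b(NM-K)\Big)>0.\label{etalow}
\end{gather}
\end{lemma}

\begin{proof}
From \eqref{system} we get
\[(w^2\xi)^{\cdot}=w^2Y\omega,\qquad\dot\omega=-X-2b\xi,\qquad(w^2H)^{\cdot}=w^2\dot Y,\]
and \eqref{etadot} follows. We claim that
\begin{equation}\label{etaformula}
w^2H\eta=\frac\gamma q\int_{-\infty}^tK(\tau)\log\frac{|U(e^\tau)|}{|U(e^t)|}\,d\tau+\frac b{2q^2}(NM-K).
\end{equation}
Since $(NM-K)^\cdot=2qXK$ and $w^2H=(\gamma M+bK)/q$, the two sides have the same derivative in each zone. Both vanish at $-\infty$. After adding $w^2H\log|U|$, both extend continuously across every $t_j$. This is clear for the right side, and the left side becomes
\[\gamma(\dot wv-w\dot v)-2b\dot w\dot v+2b(\nu^2-Y)wv .\]
This proves \eqref{etaformula}.

We have $\int_{-\infty}^tK(\tau)|U(e^t)/U(e^\tau)|^{2q}d\tau=K(t)/N$. By Jensen's inequality for the measure $K\,d\tau/M$, the integral in \eqref{etaformula} is therefore at least $\frac M{2q}\log\frac{NM}K$.

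It remains to see that $NM>K$. The function $NM-K$ increases from $0$ in the first zone, and in the $j$-th zone, $j\geq2$, it is smallest at $\sigma_j$. There $P=Y/q$, so $K=\gamma M<NM$ by \eqref{poho}.
\end{proof}

\begin{corollary}\label{cor}
{\rm(i)} For each $j\geq1$, $h(\bar t_j)$ is a decreasing function of $p$.

{\rm(ii)} If $\gamma\le1$, then $p\,\eta(\sigma_j)>1$ for all $j\ge2$.
\end{corollary}

\begin{proof}
Since $\eta>0$, the value $Y(\bar t_j)=q(\nu^2+h(\bar t_j))$ decreases in $p$, while $q$ increases. This gives (i). At $\sigma_j$ we have $w^2H=K=\gamma M$. If $\gamma\le1$, then $b(N-2)\ge1$ and \eqref{etalow} yields
\[2q^2\eta(\sigma_j)\ge\log3+b(N-1)>q+1 .\]
As $p(q+1)=2q^2+q-1>2q^2$, (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s5}

We write $\phi=\phi_2$ and, where $\phi>0$,
\[W=\dot\phi/\phi,\qquad D=A+px^2-W^2 .\]
Then $\dot W=\mu^2-pY-W^2=D-pH$. So in each zone
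\begin{equation}\label{riccati}
\frac{dW}{dx}=-p+\frac DH,\qquad\frac d{dt}(\phi^2D)=2pH(W+x)\phi^2 .
\end{equation}
By Remark \ref{frozen} the same identities hold for solutions of \eqref{hill} with $k=2$.

\begin{lemma}\label{Dpos}
If $\phi>0$ in a zone, then $D>0$ in that zone. The same is true for a solution of \eqref{hill} with $k=2$ which is positive between two consecutive zeros of $w_h$.
\end{lemma}

\begin{proof}
At each end of the zone, $\phi^2D=A\phi^2+px^2\phi^2-\dot\phi^2$ has a limit in $[0,+\infty]$. Indeed the limit is $0$ at $-\infty$. At a finite end it is $+\infty$ if $\phi\ne0$ there, and $(p-1)\dot\phi^2$ otherwise.

Wherever $D\le0$ we have $|W|>|x|$, so $W\ne0$ and $(\phi^2D)^\cdot$ has the sign of $W$. Suppose that $D(t)\le0$ and $W(t)>0$. Moving to the left from $t$, the function $\phi^2D$ becomes negative and keeps decreasing, since $W$ cannot vanish while $D\le0$. This contradicts the limit at the left end. If $W(t)<0$ we move to the right instead.
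\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{STEP 1. The first inclusion and nondegeneracy.}

Let $h_\sharp=\nu^2/(\nu+1)$. Since $p\le\frac{\nu+2}\nu$ and $q\le\frac{\nu+1}\nu$,
\begin{equation}\label{hsharp}
pq(\nu^2+h_\sharp)\le\mu^2 .
\end{equation}
If $h_m\le h_\sharp$, then $pY\le\mu^2$ up to $t_m$, so $\phi$ is convex and positive in $(-\infty,t_m]$. By Proposition \ref{count}, $p\in\cI_{N,m}$ and $u_{m,p}$ is nondegenerate.

Now let $mN^{3/2}(p_S-p)\le1$ and suppose that $h_m>h_\sharp$. Then \eqref{up} gives $m\gamma\ge\Gamma(h_\sharp)/\Lambda(h_\sharp)$. Put $\beta=b\nu+\frac\nu{2\nu+4}$. Using $\nu^2+h_\sharp=(\nu+2)h_\sharp$ and \eqref{Lam},
\[\Gamma(h_\sharp)\ge bh_\sharp+\frac{h_\sharp^2}{2(\nu^2+h_\sharp)}=\frac{\nu\beta}{\nu+1},\qquad\Lambda(h_\sharp)\le\frac83\sqrt{2\nu}.\]
Since $N=2(\nu+1)$, we obtain
\begin{equation}\label{contr}
1\geq mN^{3/2}(p_S-p)\ge\tfrac34\,\beta\sqrt{1+1/\nu}.
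\end{equation}
On the other hand $\gamma\le\frac{N-2}{4N^{3/2}}<0.08$, so $b\nu>0.96$ and $\beta>1$. As $\sqrt{1+1/\nu}\ge1+\frac1{2\nu+1}$,
\[\beta\sqrt{1+1/\nu}\ge\beta+\frac1{2\nu+1}>1.46-\frac{\nu-1}{(\nu+2)(2\nu+1)}>1.46-\frac19>\frac43 .\]
This contradicts \eqref{contr}.

\emph{STEP 2. If $p\in\cI_{N,m}$, then $\bar h:=h(\bar t_{m-1})\le CN$.}

By \eqref{Ylow} and \eqref{Hsize}, for $h\ge N$,
\begin{equation}\label{S}
S(h):=\int_\R\frac{p\cY(x,h)-\mu^2}{\cH(x,h)}\,dx\ge c\sqrt h-\frac{CN}{\sqrt h}.
\end{equation}
The integrand equals $p-(A+px^2)/\cH$, so it is nondecreasing in $h$. Between $\bar t_{m-1}$ and $\bar t_m$ we have $h\ge\bar h$, and $x$ runs once through $(0,+\infty)$ and once through $(-\infty,0)$. At these two points $|W|<\sqrt A$ by Lemma \ref{Dpos}. Hence
\[2\sqrt A\ge W(\bar t_{m-1})-W(\bar t_m)\ge\int_{\bar t_{m-1}}^{\bar t_m}(pY-\mu^2)\,dt\ge S(\bar h),\]
and the claim follows from \eqref{S}.

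\emph{STEP 3. The second inclusion.}

Let $p\in\cI_{N,m}$. By Corollary \ref{cor}(i), the bound $h(\bar t_{m-1})\le CN$ also holds at the exponent $\max\{p,\frac N{N-2}\}$. At that exponent $\Lambda(0)\ge c\sqrt N$, and $\Gamma(h)\le bh+h^2/\nu^2\le C$ for $h\le CN$. So \eqref{low} gives $m\sqrt N\min\{\gamma,1\}\le C$. Since $\gamma<2$,
\begin{equation}\label{gammasmall}
\gamma\le\frac C{m\sqrt N}\qquad\text{for all }p\in\cI_{N,m}.
\end{equation}
Dividing by $\nu$ ends the proof.
\end{proof}

\section{The direction of crossing}\label{s6}

The following result is the core of Theorem \ref{thm2}.

\begin{proposition}\label{cross}
There is an absolute constant $C_1$ such that, if $m\geq2$, $m\sqrt N\ge C_1$, $p\in\cI_{N,m}$ and $\phi(t_m)=0$, then
\[\frac d{dp}\big[\phi(t_m)\big]>0 .\]
Here both $\phi$ and $t_m$ vary with $p$.
\end{proposition}

The derivative exists. Indeed the zeros of $U$ are simple and $p-2>-1$, so $p\mapsto|U|^{p-1}$ is $C^1$ with values in $L^1_{loc}[0,\infty)$. The Volterra equation for $\chi_2$ then shows that $\phi$ and $\dot\phi$ are $C^1$ in $(t,p)$.

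For an independent variable $\theta$ we set
\[\Omega_\theta=\phi^2\,\partial W|_\theta=\phi\,\partial\dot\phi-\dot\phi\,\partial\phi-(\phi\ddot\phi-\dot\phi^2)\frac{\partial\theta}{\dot\theta}.\]
The quotient $\partial x/\dot x=(\dot wv-w\dot v)/(w^2H)$ is continuous on $\R$ and equals $-dt_m/dp$ at $t_m$. So $\Omega_x$ is continuous on $\R$, and
\begin{equation}\label{Omend}
\Omega_x(t_m)=-\dot\phi(t_m)\,\frac d{dp}\big[\phi(t_m)\big]\qquad\text{if }\phi(t_m)=0 .
\end{equation}
In Proposition \ref{cross} we have $\dot\phi(t_m)<0$, so we must prove that $\Omega_x(t_m)>0$.

\subsection{Up to the last critical point}
This part holds for all $N$ and $m$.

\begin{lemma}\label{inner}
Let $\gamma\le1$, $j\ge2$ and $\phi>0$ in $(-\infty,\sigma_j)$. Then $\Omega_x(\sigma_j)>0$.
\end{lemma}

\begin{proof}
Put
\[Z=\frac YX,\qquad Q=Y-NX+pX^2,\qquad J=\frac{YQ}{X^2}=Z^2-NZ+pY .\]
By \eqref{system}, $\dot Z=-J$. Also $W_1:=\dot\phi_1/\phi_1=Z-\nu-1$; in particular $Z$ is $C^1$ across the points $t_i$. The expansion $U=1-\frac{r^2}{2N}+\frac{pr^4}{8N(N+2)}+O(r^6)$ gives, as $r\to0$,
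\begin{equation}\label{origin}
X\sim\frac{r^2}N,\quad H\sim\frac{2r^2}N,\quad Q\sim\frac{2pr^4}{N^2(N+2)},\quad\xi=O(r^4),\quad\eta=O(r^2).
\end{equation}

\emph{STEP 1. In every zone $0<Q<p\eta H$.}

We have $Q>0$ near $-\infty$ and wherever $X\le0$. At a first zero of $Q$ in a zone we would have $X>0$ and $(Q/X)^\cdot=\dot Z+pH=pH>0$, which is impossible. So $Q>0$.

Next let $G=w^2(p\eta H-Q)$. We have
\[\dot K=(N-2qX)K,\quad(w^2X)^\cdot=w^2(Y-X^2),\quad(w^2X^2)^\cdot=2w^2X(Y-\nu X).\]
Together with \eqref{etadot} these give
\[\dot G=w^2XQ .\]
Thus $G$ increases from $0$ in the first zone, and in the $i$-th zone, $i\geq2$, it is smallest at $\sigma_i$. There $H=Q=Y$, so $G=K(p\eta-1)>0$ by Corollary \ref{cor}(ii).

\emph{STEP 2. $D_1:=N+1+W_1^2-W^2>0$ in $(\sigma_{i-1},\sigma_i)$ for $2\le i\le j$.}

Since $\mu^2-(\nu+1)^2=N+1$, we have
\[\dot W=D_1-J,\qquad(\phi^2D_1)^\cdot=2J(W-W_1)\phi^2 .\]
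Here $J>0$ except at the single point $t_{i-1}$. At each end of the interval $\phi^2D_1$ tends to $0$ or to $+\infty$. Wherever $D_1\le0$ we have $|W|>|W_1|$. The argument of Lemma \ref{Dpos} therefore applies.

\emph{STEP 3. Conclusion.}

From $\partial\log Z|_x=-\eta$ and $\dot Z/Z=-Q/X$ we get
\[\frac{\partial Z}{\dot Z}=\frac\xi H+\frac{\eta X}Q .\]
The last term vanishes at $\sigma_i$ for $i\geq2$. It also tends to $0$ at every $t_i$, $i\geq1$, because there $\eta=O(|\log|U||)$ by \eqref{etaformula} and $X/Q=O(|U|)$. So $\Omega_Z$ extends continuously to $\R$, with $\Omega_Z(\sigma_j)=\Omega_x(\sigma_j)$. By \eqref{origin}, $\Omega_Z\to0$ at $-\infty$.

The identity $Q+(2-2bX)X=H$ gives $\partial\log Y|_Z=-\eta H/Q$. Hence, by STEP 1,
\[\partial J|_Z=\partial(pY)|_Z=Y\Big(1-\frac{p\eta H}Q\Big)<0 .\]
Now differentiate $dW/dZ=1-D_1/J$ in $p$. As a function of $(Z,W)$, $D_1$ does not depend on $p$. So, away from the points $t_i$ and $\sigma_i$,
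\[\dot\Omega_Z=-\frac{\phi^2D_1}J\,\partial J|_Z>0 .\]
Therefore $\Omega_x(\sigma_j)=\Omega_Z(\sigma_j)>0$.
\end{proof}

\subsection{The last nodal region}
If $\phi(t_m)=0$, then $D_1$ is negative near $t_m$. For this reason we return to the variable $x$ after $\sigma_m$.

\begin{proof}[Proof of Proposition \ref{cross}]
By \eqref{gammasmall}, taking $C_1$ large makes $\gamma$ smaller than any prescribed absolute constant. In particular we assume $\gamma\le1$, so that $\Omega_x(\sigma_m)>0$ by Lemma \ref{inner}. Differentiating
\[\frac{dW}{dx}=\frac{\mu^2-W^2-pY}{x^2-\nu^2+Y}\]
in $p$ at fixed $x$, we find $\dot\Omega_x=Y\phi^2(\eta D/H-1)$. It is thus enough to show that
\begin{equation}\label{goal}
\int_{\sigma_m}^{t_m}\eta\,Y\phi^2\frac DH\,dt\ge\int_{\sigma_m}^{t_m}Y\phi^2\,dt .
\end{equation}
In proving \eqref{goal} we may normalize $\phi(\bar t_m)=1$.

\emph{STEP 1. In the $m$-th zone $h\asymp N$ and $\eta\ge c/\gamma$.}

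Since $\gamma\le1$, we have $\Gamma(h)\ge ch/N$ and $\Lambda(h)\asymp\sqrt{N+h}$. By \eqref{up},
\[\frac{h_m}N\le Cm\gamma\sqrt N\,\sqrt{1+h_m/N}.\]
With \eqref{gammasmall} this gives $h_m\le CN$. As $\phi(t_m)=0$, we also have $h_m>h_\sharp\ge cN$, so the same inequality gives $m\gamma\sqrt N\ge c$. Then $\Gamma(h_{m-1})\ge c$ by \eqref{low}. Since $\Gamma(h)\le Ch/N$ for $h\le CN$, we get $h_{m-1}\ge cN$.

Consequently, in the $m$-th zone,
\begin{equation}\label{sizes}
P\asymp H\asymp N+x^2,\qquad Y\le CN^2,\qquad Y\ge cN^2\ \text{ if }|x|\le\sqrt N .
\end{equation}
Thus $K/M=\gamma Y/(qP)\le C\gamma N\le N/2$ if $\gamma$ is small. By \eqref{etalow} and \eqref{poho},
\[\eta\ge\frac{bNM}{4q^2w^2H}=\frac{bN}{4q\gamma}\,\frac PH\ge\frac c\gamma .\]

\emph{STEP 2. The right side of \eqref{goal} is at most $CN^{3/2}$.}

Recall that $dt=dx/H$. By \eqref{sizes} the zone has length at most $C/\sqrt N$, and by \eqref{Ylow} the integral of $(\mu^2-pY)_+$ over it is at most $C\sqrt N$. Now $\dot W\le(\mu^2-pY)_+$ and $|W(\bar t_m)|<\sqrt A$. So $W\le C\sqrt N$ to the right of $\bar t_m$, and $W\ge-C\sqrt N$ to its left. Hence $\phi\le C$ in the zone, and the claim follows.

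\emph{STEP 3. The left side of \eqref{goal} is at least $cN^{3/2}/\gamma$.}

The integrand is positive, so we may restrict to $0\le x\le\sqrt N$. There $D>0$ gives $|W|\le C\sqrt N$, and so $\phi\ge c$. Let
\[\Delta=\int_0^{\sqrt N}\frac DH\,dx,\qquad W_0=W(\bar t_m).\]
By \eqref{riccati}, $0\le W-(W_0-px)\le\Delta$ on this interval. Therefore $|D-R|\le C\sqrt N\Delta$, where
\[R(x)=A+px^2-(W_0-px)^2=(A-W_0^2)+2pW_0x-p(p-1)x^2 .\]
Since $A\ge N$, either $A-W_0^2\ge N/2$ or $|W_0|\ge\sqrt{N/2}$. We apply the equivalence of norms on quadratic polynomials to $R(\sqrt N\,\cdot)/N$ on $[0,1]$, and obtain
\[cN^{3/2}\le\int_0^{\sqrt N}|R|\,dx\le\int_0^{\sqrt N}D\,dx+CN\Delta\le CN\Delta .\]
So $\Delta\ge c\sqrt N$. By STEP 1 the left side of \eqref{goal} is at least $cN\Delta/\gamma$, which proves the claim.

For $\gamma$ small, STEPS 2 and 3 give \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s7}

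\subsection{Existence of the threshold}\label{s71}
Let $m\sqrt N\ge C_1$. The set $\cI_{N,m}$ is nonempty by Theorem \ref{thm1}, and it lies in $[\frac N{N-2},p_S)$ by the choice of $C_1$. It is closed in $(1,p_S)$, because $\phi$ changes sign at its zeros.

Let $p\in\cI_{N,m}$. If $\phi(t_m)>0$, then $p$ is an interior point. If $\phi(t_m)=0$, then by Proposition \ref{cross} all slightly larger exponents belong to $\cI_{N,m}$, and all slightly smaller ones do not. So no component of $\cI_{N,m}$ can end before $p_S$. Hence $\cI_{N,m}=[p_{N,m},p_S)$, and in this interval $\phi(t_m)=0$ exactly at $p_{N,m}$.

The statements on the kernel follow from Proposition \ref{count}, since $d_2=(N-1)(N+2)/2$. At $p=p_{N,m}$ the function $\phi$ vanishes at $t_m<t_{m+1}$, so $p_{N,m}<p_{N,m+1}$.

\begin{remark}\label{rem}
For arbitrary $N\geq3$ and $m\geq2$, if $p_0\in\cI_{N,m+1}$ and $p_0\ge\frac N{N-2}$, then $[p_0,p_S)\subset\cI_{N,m}$. Indeed \eqref{Omend} also holds with $\sigma_{m+1}$ in place of $t_m$. So Lemma \ref{inner} and the argument above show that $\phi>0$ in $(-\infty,\sigma_{m+1})$ for all $p\in[p_0,p_S)$.
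\end{remark}

\subsection{Asymptotic behaviour of the threshold}
From now on $N$ is fixed, and constants may depend on $N$ but not on $p$. Note that
\begin{equation}\label{Phisize}
\Phi(1)\le C,\qquad\Phi'(h)\asymp h^{-1/2}\quad\text{for }h\ge1,
\end{equation}
by \eqref{Lam}. In particular $\Phi$ is an increasing bijection of $[0,\infty)$.

\begin{lemma}\label{average}
For all $p\in(1,p_S)$ and $j\ge1$,
\[\sqrt{1+h_j}\le C(1+j\gamma),\qquad|\Phi(h_j)-j\gamma|\le C\gamma\log(2+j\gamma).\]
\end{lemma}

\begin{proof}
By \eqref{up} and \eqref{Lam}, $h_1\le C$. If $\gamma\le1$, then $b\ge c$ and $\Phi(h_1)\le\Gamma(h_1)/\Lambda(0)\le C\gamma$. If $\gamma>1$, then $\Phi(h_1)\le C\gamma$ trivially, and $h_1\ge h(\bar t_1)\ge c$ by Corollary \ref{cor}(i). In both cases $\Gamma'\asymp1$ and $\Lambda\asymp\sqrt{1+h}$ on $[h_1,\infty)$.

For $j\ge2$, \eqref{step} then gives $\sqrt{1+h_j}-\sqrt{1+h_{j-1}}\le C\gamma$. This proves the first estimate and shows that $\lambda_j:=\Lambda(h_j)/\Lambda(h_{j-1})\in[1,C]$. Again by \eqref{step},
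\[\gamma/\lambda_j\le\Phi(h_j)-\Phi(h_{j-1})\le\gamma\lambda_j .\]
So this increment differs from $\gamma$ by at most $C\gamma\log\lambda_j$. Summing in $j$ gives the second estimate.
\end{proof}

Let $\kappa(p,h)$ be the lowest Neumann eigenvalue of $-\frac{d^2}{dt^2}+\mu^2-pY_h$ between two consecutive zeros of $w_h$. It is continuous in $(p,h)$. By the symmetries of $Y_h$ it is also the lowest periodic eigenvalue, hence the bottom of the spectrum on $\R$. Equation \eqref{hill} with $k=2$ has a positive solution on $\R$ if $\kappa\ge0$, and it has a positive periodic solution exactly when $\kappa=0$ (see \cite{E}).

We will use the following comparison. Let $W$ and $\tilde W$ solve the first equation in \eqref{riccati} with coefficients $H<\tilde H$, and let $\tilde D=A+px^2-\tilde W^2>0$. Then
\begin{equation}\label{compare}
\frac d{dx}(W-\tilde W)+\frac{W+\tilde W}H(W-\tilde W)=\tilde D\Big(\frac1H-\frac1{\tilde H}\Big)>0 .
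\end{equation}
So an initial inequality $W\ge\tilde W$ becomes strict and persists. It also passes from one zone to the next, as $dx/H=dt$. Since $W\to-\infty$ at a first zero of $\phi$, no such zero occurs while $\tilde W$ is finite.

\begin{lemma}\label{hstar}
The function $\kappa(p_S,\cdot)$ has a unique zero $h^*$. It is positive for $h<h^*$ and negative for $h>h^*$.
\end{lemma}

\begin{proof}
By \eqref{hsharp}, $\kappa>0$ for $h\le h_\sharp$. Testing with a constant and using \eqref{S}, we get $\kappa<0$ for large $h$.

Suppose that $\kappa(p_S,\tilde h)=0$, and let $\tilde W$ be the logarithmic derivative of the eigenfunction. For $h<\tilde h$ take the solution of \eqref{hill} with value $1$ and derivative $0$ at a zero of $w_h$. By Lemma \ref{Dpos} and \eqref{compare}, it stays positive up to the next zero of $w_h$ and has positive derivative there. Integrating against the first Neumann eigenfunction gives $\kappa(p_S,h)>0$. The lemma follows.
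\end{proof}

\begin{proof}[Proof of \eqref{limit}]
Take $p=p_{N,m}$ and let $m\to\infty$. By Theorem \ref{thm1}, along a subsequence $m\gamma\to\tau\in(0,\infty)$. By Lemma \ref{average}, for every fixed $\ell\geq0$,
\[h_{m-\ell}\to h_\infty:=\Phi_{p_S}^{-1}(\tau).\]
It suffices to show that $h_\infty=h^*$.

\emph{CASE 1: $h_\infty>h^*$.} By Proposition \ref{growth}, Remark \ref{frozen} and \eqref{Hsize}, the potentials $pY(t_m+\cdot)$ converge locally uniformly on $(-\infty,0]$ to a translate of $p_SY_{h_\infty}$. Since $\kappa(p_S,h_\infty)<0$, the limit quadratic form is negative at some function with compact support in $(-\infty,0)$. The same then holds for large $m$. This is impossible, because $\phi>0$ in $(-\infty,t_m)$.

\emph{CASE 2: $h_\infty<h^*$.} Fix $\tilde h\in(h_\infty,h^*)$. For large $m$ we have $h_m<\tilde h$ and $\kappa(p,\tilde h)>0$. Let $\tilde W$ be the logarithmic derivative of a positive solution on $\R$ of \eqref{hill}, with $k=2$ and $h=\tilde h$. Then $\tilde W<\mu$, since otherwise the Riccati equation would make it blow up backward in finite time. On the other hand $W\to\mu$ as $x\to-\nu$ in the first zone. So $W>\tilde W$ initially, as functions of $x$. By Lemma \ref{Dpos} and \eqref{compare}, $\phi>0$ in $(-\infty,t_m]$. This contradicts $\phi(t_m)=0$.

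Hence $m\gamma\to\Phi_{p_S}(h^*)$, and Theorem \ref{thm2} is proved.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s8}

Put $\hat h(z)=\Phi^{-1}(\gamma z)$. By \eqref{Phisize}, $1+\hat h(z)\asymp(1+\gamma z)^2$. The function $\dot w_h$ solves \eqref{hill} with $k=0$ and vanishes once per period of $Y_h$. So $0\le\cN_k\le\cN_0=1$ by Sturm comparison.

\emph{STEP 1. Fix $\ell\geq1$. As $j\to\infty$, $h(t)/\hat h(z)\to1$ uniformly in $p$, in $t\in[t_j,t_{j+\ell}]$ and in $z\in[j,j+\ell]$.}

By Lemma \ref{average}, $\Phi(h(t))/\Phi(\hat h(z))\to1$ uniformly. Now $\Gamma'$ increases and $\Lambda(h)/\sqrt h$ decreases, so $\sqrt h\,\Phi'(h)$ increases. Hence $\Phi\le2h\Phi'$, that is, $d\log\Phi/d\log h\ge\frac12$. The claim follows.

\emph{STEP 2. There is $j_0=j_0(N,\ell)$ with the following property. For all $j\ge j_0$, $k\ge2$, $p$ and $z\in[j,j+\ell]$, the number of zeros of $\phi_k$ in $[t_j,t_{j+\ell})$ differs from $\ell\,\cN_k(\hat h(z))$ by at most $3$.}

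Write $\hat h=\hat h(z)$. By STEP 1 we may assume that $\hat h/2\le h\le2\hat h$ in $[t_j,t_{j+\ell}]$. If $(\nu+k)^2\ge pq(\nu^2+2\hat h)$, both numbers vanish. Otherwise $2\hat h>h_\sharp$ by \eqref{hsharp}, and the parameters
\begin{equation}\label{three}
b,\qquad\nu^2/\hat h,\qquad(\nu+k)^2/\hat h
\end{equation}
stay in a fixed compact subset of $[0,\infty)^3$.

Introduce the Pr\"ufer angle by $\tan\vartheta=\sqrt{\hat h}\,\phi_k/\dot\phi_k$, and let $\tilde x=x/\sqrt{\hat h}$. In each zone
\begin{equation}\label{prufer}
\frac{d\vartheta}{d\tilde x}=\frac{\hat h}{\cH(x,h)}\cos^2\vartheta+\frac{p\cY(x,h)-(\nu+k)^2}{\cH(x,h)}\sin^2\vartheta .
\end{equation}
By \eqref{defs}, both coefficients are continuous functions of $\tilde x$, $h/\hat h$ and the parameters \eqref{three}, zero values of the parameters included. By \eqref{Hsize} they are bounded by $C/(1+\tilde x^2)$. So, by STEP 1, replacing $h(t)$ with $\hat h$ changes them by $o(1)$ in $L^1(d\tilde x)$, uniformly as $j\to\infty$.

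After this replacement, \eqref{prufer} is the Pr\"ufer equation of \eqref{hill}. By Gronwall's lemma, for large $j$ the two angles with the same initial value differ by less than $\pi$ after $\ell$ zones. For a periodic equation the increment of $\vartheta/\pi$ over $\ell$ periods is within $1$ of $\ell\cN_k$. The number of zeros is within $1$ of the increment of $\vartheta/\pi$. This proves the claim.

\emph{STEP 3. The size of the bracket in \eqref{weyl}.}

For $k\ge C(1+m\gamma)$ and $z\le m$ we have $\cN_k(\hat h(z))=0$. For such $k$ also $n_k=0$, by Lemma \ref{average}. Since $\sum_{k\le n}d_k\asymp n^{N-1}$ for $n\geq1$, the bracket is at most $Cm(1+m\gamma)^{N-1}$.

The opposite bound is obvious when $m\gamma$ is bounded. Next let $\hat h\ge1$ and $k\le c\sqrt{\hat h}$, with $c$ small. Then the coefficients of \eqref{prufer}, with $h=\hat h$, are close in $L^1$ to those for $k=0$. Comparing the angles over six periods gives $6|\cN_k(\hat h)-1|\le3$, so $\cN_k(\hat h)\ge\frac12$. We apply this for $z\in[m/2,m]$ and obtain the lower bound when $m\gamma$ is large.

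\emph{STEP 4. Conclusion.}

Divide the zones between $t_{j_0}$ and $t_m$ into blocks of $\ell$ zones. At most $j_0+\ell$ zones are left over. Comparison with $\phi_0$, which vanishes once in each zone, shows that $\phi_k$ has at most two zeros in each of them. So STEP 2 gives
\[\Big|n_k-\int_0^m\cN_k(\hat h(z))\,dz\Big|\le\frac{3m}\ell+C(j_0+\ell).\]
As $\ell$ is arbitrary, the left side is $o(m)$, uniformly in $k\geq2$ and $p$. We multiply by $d_k$ and sum over $2\le k\le C(1+m\gamma)$. By Proposition \ref{count}, the Morse index differs from the bracket in \eqref{weyl} by $o\big(m(1+m\gamma)^{N-1}\big)$. Together with STEP 3, this proves Theorem \ref{thm3}. \qed

\begin{thebibliography}{99}

\bibitem{AP} A. Aftalion, F. Pacella, \emph{Qualitative properties of nodal solutions of semilinear elliptic equations in radially symmetric domains}, C. R. Acad. Sci. Paris, Ser. I 339 (2004), 339--344.

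\bibitem{A1} A. L. Amadori, \emph{On the asymptotically linear H\'enon problem}, arXiv:1906.00433.

\bibitem{A2} A. L. Amadori, \emph{Global bifurcation for the H\'enon problem}, arXiv:1909.01321.

\bibitem{ADI} A. L. Amadori, F. De Marchis, I. Ianni, \emph{Morse index computation for radial solutions of the H\'enon problem in the disk}, arXiv:2102.13553.

\bibitem{AG0} A. L. Amadori, F. Gladiali, \emph{On a singular eigenvalue problem and its applications in computing the Morse index of solutions to semilinear PDE's}, arXiv:1805.04321.

\bibitem{AG} A. L. Amadori, F. Gladiali, \emph{Asymptotic profile and Morse index of nodal radial solutions to the H\'enon problem}, arXiv:1810.11046.

\bibitem{Ch} S. Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.

\bibitem{DIP2} F. De Marchis, I. Ianni, F. Pacella, \emph{Exact Morse index computation for nodal radial solutions of Lane-Emden problems}, arXiv:1507.01360.

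\bibitem{DIP} F. De Marchis, I. Ianni, F. Pacella, \emph{A Morse index formula for radial solutions of Lane-Emden problems}, Adv. Math. 322 (2017), 682--737; arXiv:1605.03357.

\bibitem{E} M. S. P. Eastham, \emph{The Spectral Theory of Periodic Differential Equations}, Scottish Academic Press, 1973.

\bibitem{HRS} A. Harrabi, S. Rebhi, A. Selmi, \emph{Existence of radial solutions with prescribed number of zeros for elliptic equations and their Morse index}, J. Differential Equations 251 (2011), 2409--2430.

\bibitem{NN} W.-M. Ni, R. D. Nussbaum, \emph{Uniqueness and nonuniqueness for positive radial solutions of $\Delta u+f(u,r)=0$}, Comm. Pure Appl. Math. 38 (1985), 67--108.

\end{thebibliography}

\end{document}
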